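\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}[1]{{\widetilde{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema*}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Tolsa's counterexamples for the $\beta_p$ coefficients]
{A short proof of Tolsa's counterexamples for the $\beta_p$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tolsa proved that the characterization of rectifiability by the square function of the
$\beta_2$ coefficients fails for every exponent $p\neq2$. In this note we give a short and
elementary proof of his result. The counterexamples are graphs of explicit sums of periodic
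step functions, and their $\beta_p$ coefficients are estimated directly, without approximating
measures or induction on scales. The same graphs give the stronger version of the result,
for the coefficients normalized by the mass of the ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R^2$ be a Borel set, and let $\HH^1$ stand for the one-dimensional Hausdorff
measure. The set $E$ is $1$-rectifiable if countably many Lipschitz images of $\R$ cover
$\HH^1$-almost all of it. It is purely $1$-unrectifiable if it meets each such image in an
$\HH^1$-null set.

Following Jones \cite{Jones} and David and Semmes \cite{DS}, the flatness of a Radon measure
$\mu$ in an open ball $B(x,r)$ is measured, for $1\leq p<\infty$, by
$$\beta_{\mu,p}(x,r)=\inf_L\left(\frac1r\int_{B(x,r)}
\left(\frac{\dist(y,L)}r\right)^p d\mu(y)\right)^{1/p},$$
where $L$ runs over all lines. Normalizing by the mass of the ball instead of its radius, one
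gets
$$\wt\beta_{\mu,p}(x,r)=\left(\frac r{\mu(B(x,r))}\right)^{1/p}\beta_{\mu,p}(x,r).$$
For AD-regular measures, a whole range of exponents $p$ can be used to characterize uniform
rectifiability \cite{DS}. There is a similar freedom in the sufficient conditions for
rectifiability of Pajot \cite{Pajot} and Badger and Schul \cite{BS}, which assume positive lower
density. For arbitrary sets of finite length one has the following special case of the results
of Tolsa \cite{Tolsa-I} and Azzam and Tolsa \cite{AT}.

\begin{theorema*}
A Borel set $E\subset\R^2$ with $\HH^1(E)<\infty$ is $1$-rectifiable if and only if
$$\int_0^1\beta_{\HH^1|_E,2}(x,r)^2\,\frac{dr}r<\infty
\quad\mbox{for $\HH^1$-a.e.\ $x\in E$.}$$
\end{theorema*}

In \cite{Tolsa-p}, Tolsa discovered that no other exponent works here: sufficiency fails for
$p<2$ and necessity fails for $p>2$. Our purpose is to give a simpler proof of this fact. The
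first statement below contains Theorems 1.1 and 3.1 of \cite{Tolsa-p}, and the second one
contains Theorem 1.2 of that paper.

\begin{theorem}\label{teo1}
There is a purely $1$-unrectifiable Borel set $E\subset\R^2$ with $\HH^1(E)=1$ which
satisfies, for every $1\leq p<2$,
\begin{equation}\label{eqmain1}
\sup_{x\in E}\int_0^\infty\beta_{\HH^1|_E,p}(x,r)^2\,\frac{dr}r<\infty
\end{equation}
and
\begin{equation}\label{eqmain2}
\sup_{x\in E}\int_0^\infty\wt\beta_{\HH^1|_E,p}(x,r)^2\,\frac{dr}r<\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{teo2}
There is a $1$-rectifiable Borel set $E\subset\R^2$ with $\HH^1(E)=1$ which satisfies, for
every $p>2$,
$$\int_0^1\beta_{\HH^1|_E,p}(x,r)^2\,\frac{dr}r=\infty\quad\mbox{for all $x\in E$.}$$
\end{theorem}

The mechanism behind the examples is Tolsa's. At the $k$-th step a proportion $a_k$ of the set
is raised by a height $h_k$. This contributes $a_k^{2/p}$ to the square function, whereas
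rectifiability is decided by the convergence of $\sum_ka_k$. Our sequences $a_k$ are
essentially his, and so is the use of the Borel--Cantelli lemma to obtain zero lower density.

What changes is the realization of this mechanism and the way the coefficients are estimated.
In \cite{Tolsa-p} the set is a limit of finite unions of segments. The measures of consecutive
generations are compared by means of transport maps, which gives a recursive inequality for
their square functions. One then iterates, takes a weak limit, and shows that the limit is
comparable to length. A second recursion, involving the mass of thin annuli, is needed for
$\wt\beta_p$, and the rectifiability of the second example is deduced from Theorem A.

Here we only move points vertically, so that $E$ is the graph of a function
$f=\sum_kh_k\chi_{A_k}$ with periodic sets $A_k$, and length on $E$ is Lebesgue measure in the
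horizontal variable. The height of a point determines the sets $A_k$ to which its abscissa
belongs. So in any given ball the first terms of the series are constant, the next one is the
main term, and the rest are negligible. One horizontal line then gives the upper bound for
$\beta_p$, and one triangle gives the lower bound. Beyond basic measure theory, we use only the
Borel--Cantelli lemmas and the Lebesgue density theorem for Radon measures.

Graphs of lacunary sums of step functions go back to Besicovitch's example of a set with lower
density $1/2$ \cite{Besicovitch}, \cite{Dickinson}. The elementary facts \eqref{eqosc},
\eqref{eqsep} and \eqref{eqlength} below are proved in the same way as for that example; see
the recent account by Capdevila \cite{Capdevila}. Let us also mention that Martikainen and
Orponen \cite{MO} tested a limit measure directly against horizontal lines, in their
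counterexample for a density normalized square function, and that a construction related to
Tolsa's appears in \cite{ATT}. The last section of \cite{Tolsa-p} gives another proof of a
theorem of Edelen, Naber and Valtorta \cite{ENV}. It is independent of the counterexamples and
we do not deal with it here.

\section{The construction and the proof of Theorem \ref{teo1} for $\beta_p$}\label{sec2}

We denote by $|S|$ the Lebesgue measure of $S\subset\R$, and we write $a\lesssim b$ if
$a\leq Cb$ for an absolute constant $C$.

Let $\{a_k\}_{k\geq1}$ be a sequence tending to $0$ such that each $1/a_k$ is a positive
multiple of $3$. Set
$$h_1=1,\qquad h_{k+1}=a_k^2\,h_k,\qquad A_k=[0,a_kh_k)+h_k\Z,$$
and define
$$f=\sum_{k\geq1}h_k\,\chi_{A_k},\qquad \gamma(t)=(t,f(t)),\qquad E=\gamma([0,1)).$$
Being the graph of a Borel function, $E$ is a Borel set. We put $\mu=\HH^1|_E$ and
$$f_k=\sum_{j\leq k}h_j\,\chi_{A_j},\qquad H_k=\sum_{j\geq k}h_j,\qquad \rho_k=h_k-H_{k+1},$$
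with $f_0=0$ and $\rho_0=\infty$. Since $h_{j+1}\leq h_j/9$ for all $j$,
\begin{equation}\label{eqtail}
H_{k+1}\leq 2a_k^2\,h_k\leq\tfrac14h_k,\qquad\mbox{and so}\qquad
\tfrac34h_k\leq\rho_k<H_k\leq\tfrac54h_k<\rho_{k-1}.
\end{equation}

We need four properties of this construction. For $t\in[0,1)$, let $I_k(t)\subset[0,1)$ be the
interval of the form $[mh_k,(m+1)h_k)$, $m\in\Z$, which contains $t$. Each of the numbers
$h_1,a_1h_1,h_2,a_2h_2,\ldots$ is an integer multiple of the next one. Hence
$\chi_{A_1},\ldots,\chi_{A_{k-1}}$ are constant on $I_k(t)$, and
\begin{equation}\label{eqosc}
|f(s)-f(t)|\leq H_k\quad\mbox{for all $s\in I_k(t)$.}
\end{equation}
In the opposite direction,
\begin{equation}\label{eqsep}
|f(s)-f(t)|<\rho_k\quad\Longrightarrow\quad
\chi_{A_j}(s)=\chi_{A_j}(t)\ \mbox{ for all $j\leq k$.}
\end{equation}
Indeed, if $j$ is the first index with $\chi_{A_j}(s)\neq\chi_{A_j}(t)$, then
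$|f(s)-f(t)|\geq h_j-H_{j+1}=\rho_j$, and the sequence $\rho_j$ decreases. Next, every interval
of length $h_k$ meets $A_k$ in measure $a_kh_k$, and thus
\begin{equation}\label{eqak}
|A_k\cap(t-r,t+r)|\leq\lceil 2r/h_k\rceil\,a_kh_k\leq4a_k\,r\quad\mbox{for $r\geq h_k/2$.}
\end{equation}
Finally, as we check at the end of the section,
\begin{equation}\label{eqlength}
\mu(\gamma(S))=|S|\quad\mbox{for every Borel set $S\subset[0,1)$.}
\end{equation}
In particular, $\HH^1(E)=1$.

Now we estimate the square function. Fix $x=\gamma(t)\in E$ and $r>0$, and let $k\geq1$ be such
that $\rho_k<r\leq\rho_{k-1}$. Let $L$ be the horizontal line at height $f_{k-1}(t)$. If
$\gamma(s)\in B(x,r)$, then $|s-t|<r$, and $f_{k-1}(s)=f_{k-1}(t)$ by \eqref{eqsep}. Therefore
$$\dist(\gamma(s),L)=f(s)-f_{k-1}(s)\leq h_k\bigl(\chi_{A_k}(s)+2a_k^2\bigr).$$
By \eqref{eqlength}, Minkowski's inequality and \eqref{eqak}, for any $p\geq1$ and
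$\rho_k<r\leq\rho_{k-1}$ we get
\begin{equation}\label{equpper}
\beta_{\mu,p}(x,r)\leq\frac{h_k}r
\left(\frac1r\int_{t-r}^{t+r}\bigl(\chi_{A_k}(s)+2a_k^2\bigr)^p\,ds\right)^{1/p}
\leq 8\,a_k^{1/p}\,\frac{h_k}r.
\end{equation}
Since $\rho_k\geq\frac34h_k$, it follows that
\begin{equation}\label{eqsum}
\int_0^\infty\beta_{\mu,p}(x,r)^2\,\frac{dr}r
\lesssim\sum_{k\geq1}a_k^{2/p}\int_{\rho_k}^\infty\frac{h_k^2}{r^3}\,dr
\lesssim\sum_{k\geq1}a_k^{2/p}.
\end{equation}
For Theorem \ref{teo1} we choose $a_k=1/(3k)$. The last series then converges for all
$1\leq p<2$, which proves \eqref{eqmain1}.

Let us see that, with this choice, $E$ is purely $1$-unrectifiable. The set $A_k$ fills the
proportion $a_k$ of each interval $I_k(t)$, and $\chi_{A_1},\ldots,\chi_{A_{k-1}}$ are constant
there. So the sets $A_k\cap[0,1)$ are independent events of probabilities $a_k$. As
$\sum_ka_k=\infty$, the second Borel--Cantelli lemma shows that almost every $t\in[0,1)$ lies
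in infinitely many of them. If $t\in A_k$, then \eqref{eqlength}, \eqref{eqsep} and
\eqref{eqak} give
$$\mu(B(\gamma(t),\rho_k))\leq|A_k\cap(t-\rho_k,t+\rho_k)|\leq4a_k\,\rho_k.$$
Hence
\begin{equation}\label{eqdens}
\liminf_{r\to0}\frac{\mu(B(x,r))}r=0\quad\mbox{for $\mu$-a.e.\ $x$.}
\end{equation}
Suppose that $\mu(\Gamma)>0$ for some Lipschitz image $\Gamma$ of a compact interval. By
connectedness, $\HH^1(\Gamma\cap B(x,r))\geq r$ for $x\in\Gamma$ and $r<\frac12\diam\Gamma$. The
Lebesgue density theorem \cite[Corollary 2.14]{Mattila} for the Radon measure $\HH^1|_\Gamma$
says that
$$\lim_{r\to0}\frac{\HH^1(E\cap\Gamma\cap B(x,r))}{\HH^1(\Gamma\cap B(x,r))}=1
\quad\mbox{for $\HH^1$-a.e.\ $x\in E\cap\Gamma$.}$$
Together, these two facts contradict \eqref{eqdens}.

\medskip
\noindent{\bf Proof of \eqref{eqlength}.}
The projection onto the horizontal axis is $1$-Lipschitz, so $\mu(\gamma(S))\geq|S|$. As the
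same holds for $[0,1)\setminus S$, it suffices to show that $\HH^1(E)\leq1$. Divide $[0,1)$ into
intervals $[ma_kh_k,(m+1)a_kh_k)$. On each such interval $J$ the function $f_k$ is constant,
and so by \eqref{eqtail}
$$\diam\gamma(J)\leq|J|+H_{k+1}\leq(1+2a_k)\,|J|.$$
Summing over $J$ and letting $k\to\infty$, we obtain $\HH^1(E)\leq1$. \qed

\begin{remark}
The sets in \cite{Tolsa-p} are compact. To get compact examples, with the conclusions holding
almost everywhere as in that paper, one can take the closure of $E$. Indeed, $f$ is a uniform
limit of step functions, so it has one-sided limits everywhere and only countably many
discontinuities. Thus $\overline E\setminus E$ is countable and $\HH^1|_{\overline E}=\mu$.
\end{remark}

\section{Proof of Theorem \ref{teo1} for the $\wt\beta_p$ coefficients}\label{sec3}

We keep the same set $E$ and prove \eqref{eqmain2}. By H\"older's inequality,
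$\wt\beta_{\mu,1}\leq\wt\beta_{\mu,3/2}$, so we can suppose that $p>1$. Fix $x=\gamma(t)\in E$
and $k\geq1$. We split the range $\rho_k<r\leq\rho_{k-1}$ at $H_k$.

Any line through $x$ shows that $\wt\beta_{\mu,p}(x,r)\leq1$. Hence, by \eqref{eqtail},
\begin{equation}\label{eqwindow}
\int_{\rho_k}^{H_k}\wt\beta_{\mu,p}(x,r)^2\,\frac{dr}r
\leq\frac{H_k-\rho_k}{\rho_k}=\frac{2H_{k+1}}{\rho_k}\lesssim a_k^2\leq a_k^{2/p}.
\end{equation}

For $H_k<r\leq\rho_{k-1}$, write $r=H_k+u\,h_k$ with $u>0$. If $s\in I_k(t)$ and
$|s-t|<u^{1/2}h_k$, then \eqref{eqosc} gives
$$|\gamma(s)-x|^2<u\,h_k^2+H_k^2\leq r^2.$$
So $\mu(B(x,r))\geq h_k\min(1,u)^{1/2}$, and from \eqref{equpper} we deduce that
$$\wt\beta_{\mu,p}(x,r)^2
=\left(\frac r{\mu(B(x,r))}\right)^{2/p}\beta_{\mu,p}(x,r)^2
\lesssim\frac{a_k^{2/p}}{\min(1,u)^{1/p}}\left(\frac{h_k}r\right)^{2-2/p}.$$
Since $dr=h_k\,du$ and $r\geq(1+u)h_k$,
\begin{equation}\label{eqrest}
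\int_{H_k}^{\rho_{k-1}}\wt\beta_{\mu,p}(x,r)^2\,\frac{dr}r
\lesssim a_k^{2/p}\int_0^\infty\frac{du}{\min(1,u)^{1/p}\,(1+u)^{3-2/p}}.
\end{equation}
The last integral converges both at $0$ and at $\infty$ because $p>1$. Adding
\eqref{eqwindow} and \eqref{eqrest} over $k$, we get
$$\int_0^\infty\wt\beta_{\mu,p}(x,r)^2\,\frac{dr}r\leq C(p)\sum_{k\geq1}a_k^{2/p}
\quad\mbox{for all $x\in E$.}$$
This is finite for $a_k=1/(3k)$ and $1<p<2$, and Theorem \ref{teo1} is proved. \qed

\section{Proof of Theorem \ref{teo2}}\label{sec4}

Now let $E$ be the graph from Section \ref{sec2} associated with
$$a_k=\frac1{3k\,\lceil\log(k+1)\rceil^2}.$$
Since $\sum_ka_k<\infty$, the first Borel--Cantelli lemma shows that almost every $t\in[0,1)$
belongs to only finitely many sets $A_k$, in which case $f(t)$ is rational. By
\eqref{eqlength}, countably many horizontal lines cover $\HH^1$-almost all of $E$. So $E$ is
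$1$-rectifiable.

Fix $x=\gamma(t)\in E$ and $k\geq1$, and put $I=I_k(t)$. By \eqref{eqosc} and \eqref{eqtail},
$\gamma(I)\subset B(x,2h_k)$. The interval $I\cap A_k$ has length $a_kh_k$ and lies in the left
third of $I$. So for $s\in I\cap A_k$, the points $s+\frac13h_k$ and $s+\frac23h_k$ belong to
$I\setminus A_k$. Moreover, $f_{k-1}$ is constant on $I$, and $f-f_k$ has period $h_{k+1}$, of
which $\frac13h_k$ is an integer multiple. Consequently,
$$\gamma\bigl(s+\tfrac13h_k\bigr)=\gamma(s)+h_k\bigl(\tfrac13,-1\bigr),\qquad
\gamma\bigl(s+\tfrac23h_k\bigr)=\gamma(s)+h_k\bigl(\tfrac23,-1\bigr).$$
The triangle with vertices $(0,0)$, $(\frac13,-1)$, $(\frac23,-1)$ is nondegenerate, so there is
an absolute constant $c>0$ such that every line is at distance at least $c$ from one of its
vertices. Rescaling and integrating in $s$, for any line $L$ we obtain
$$\int_{B(x,2h_k)}\dist(y,L)^p\,d\mu(y)
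\geq\int_{I\cap A_k}\sum_{i=0}^2\dist\bigl(\gamma(s+\tfrac i3h_k),L\bigr)^p\,ds
\geq(c\,h_k)^p\,a_kh_k.$$
Thus
\begin{equation}\label{eqlower}
\beta_{\mu,p}(x,r)\gtrsim a_k^{1/p}\quad\mbox{for $2h_k\leq r\leq4h_k$.}
\end{equation}
The intervals $[2h_k,4h_k]$ are pairwise disjoint, and they are contained in $(0,1)$ for
$k\geq2$. Hence, for all $p>2$,
$$\int_0^1\beta_{\mu,p}(x,r)^2\,\frac{dr}r\gtrsim\sum_{k\geq2}a_k^{2/p}=\infty,$$
and Theorem \ref{teo2} follows. \qed

\begin{remark}
Neither \eqref{eqsum} nor \eqref{eqlower} depends on the particular choice of $\{a_k\}_k$. So
for all the graphs of Section \ref{sec2}, all $1\leq p<\infty$ and all $x\in E$, the integral
$\int_0^\infty\beta_{\mu,p}(x,r)^2\,\frac{dr}r$ is comparable to $\sum_ka_k^{2/p}$, with absolute
constants. Note also that $\mu(B(x,r))\leq2r$ by \eqref{eqlength}. Therefore
$\wt\beta_{\mu,p}\geq\frac12\beta_{\mu,p}$, and Theorem \ref{teo2} holds for the $\wt\beta_p$
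coefficients as well.
\end{remark}

\begin{thebibliography}{ENV}

\bibitem[AT]{AT} J. Azzam and X. Tolsa, {\em Characterization of $n$-rectifiability in terms of
Jones' square function: Part II}, Geom. Funct. Anal. 25 (2015), 1371--1412.

\bibitem[ATT]{ATT} J. Azzam, X. Tolsa and T. Toro, {\em Characterization of rectifiable measures
in terms of $\alpha$-numbers}, Trans. Amer. Math. Soc. 373 (2020), 7991--8037.

\bibitem[BS]{BS} M. Badger and R. Schul, {\em Two sufficient conditions for rectifiable
measures}, Proc. Amer. Math. Soc. 144 (2016), 2445--2454.

\bibitem[Be]{Besicovitch} A. S. Besicovitch, {\em On the fundamental geometrical properties of
linearly measurable plane sets of points (II)}, Math. Ann. 115 (1938), 296--329.

\bibitem[Ca]{Capdevila} J. Capdevila Jov\'e, {\em Besicovitch's example in higher dimensions: a
purely unrectifiable set with large lower density}, preprint (2026), arXiv:2607.05206.

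\bibitem[DS]{DS} G. David and S. Semmes, {\em Singular integrals and rectifiable sets in $\R^n$:
Au-del\`a des graphes lipschitziens}, Ast\'erisque 193 (1991).

\bibitem[Di]{Dickinson} D. R. Dickinson, {\em Study of extreme cases with respect to the
densities of irregular linearly measurable plane sets of points}, Math. Ann. 116 (1939),
358--373.

\bibitem[ENV]{ENV} N. Edelen, A. Naber and D. Valtorta, {\em Quantitative Reifenberg theorem for
measures}, arXiv:1612.08052.

\bibitem[Jo]{Jones} P. W. Jones, {\em Rectifiable sets and the traveling salesman problem},
Invent. Math. 102 (1990), 1--15.

\bibitem[MO]{MO} H. Martikainen and T. Orponen, {\em Boundedness of the density normalised
Jones' square function does not imply $1$-rectifiability}, J. Math. Pures Appl. 110 (2018),
71--92.

\bibitem[Ma]{Mattila} P. Mattila, {\em Geometry of sets and measures in Euclidean spaces},
Cambridge Stud. Adv. Math. 44, Cambridge Univ. Press, 1995.

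\bibitem[Pa]{Pajot} H. Pajot, {\em Conditions quantitatives de rectifiabilit\'e}, Bull. Soc.
Math. France 125 (1997), 15--53.

\bibitem[To1]{Tolsa-I} X. Tolsa, {\em Characterization of $n$-rectifiability in terms of Jones'
square function: Part I}, Calc. Var. Partial Differential Equations 54 (2015), 3643--3665.

\bibitem[To2]{Tolsa-p} X. Tolsa, {\em Rectifiability of measures and the $\beta_p$
coefficients}, Publ. Mat. 63 (2019), 491--519; arXiv:1708.02304.

\end{thebibliography}

\end{document}
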